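# A short proof of the Schur–Nevanlinna parametrization for the truncated matrix Hausdorff moment problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fritzsche, Kirstein and Mädler parametrized all solutions of the truncated matrix moment problem on a compact interval by an explicit linear fractional transformation, for any number of moments and any degeneracy. We give a short, self-contained proof of their theorem, with the same polynomial matrix, parameter class and inverse map. The proof rests on a cone in the complex plane and a few matrix identities. It does not use the algebraic theory of Hausdorff moment sequences.

## 1. Introduction

Given $\alpha<\beta$ and complex $q\times q$ matrices $s_0,\dots,s_m$, the problem is to describe all nonnegative matrix measures $\sigma$ on $[\alpha,\beta]$ with $\int t^j\,d\sigma=s_j$ for $0\le j\le m$.

**Previous results.** The scalar case is classical [13, Ch. IV, §7]. Choque Rivero, Dyukarev, Fritzsche and Kirstein [5, 6] proved the matrix solvability criterion and described all solutions for nondegenerate data, treating even and odd $m$ separately. See [7] for later work on that case. Zagorodnyuk [14] described the solutions for general data in a different form, using the Krein–Ovcharenko formula for generalized resolvents.

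The theorem considered here is due to Fritzsche, Kirstein and Mädler [11, §14]. It covers all solvable data, gives an explicit polynomial resolvent matrix, and computes the parameter of a solution by a Schur algorithm. Their proof is the only one I know. It is developed in Sections 3–14 and six appendices of [11], and relies on the structure theory of moment sequences in [8, 9, 10].

**What is new.** The theorem is theirs; the contribution is the proof. It makes three simplifications.

1. The two inequalities defining the parameters say that one numerical range lies in a plane cone. The problem with only $s_0$ prescribed is then settled by two expansions, (7) and (9), in which every term lies in that cone. This replaces the structure theory of pairs and the $J$-form calculations of [11].
2. The general Schur step is a special case of that problem, by the substitution (12). Singular data need no separate argument.
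3. One difference formula, (11), shows that the step lowers the order of contact at infinity by exactly one. This replaces the parameter sequences, parallel sums and Hankel identities of [8, 9, 10]. It also gives the formula of [10] for the length of the next moment interval.

Besides elementary complex analysis and linear algebra, we use two classical facts.

* **Nevanlinna's representation** [1, Ch. 3]. Let $f$ be holomorphic in the upper half-plane, with $\operatorname{Im}f\ge0$ and $f(i\eta)=O(1/\eta)$ as $\eta\to\infty$. Then $f(z)=\int(t-z)^{-1}d\mu(t)$ for a finite positive measure $\mu$ on $\mathbb R$. By Stieltjes inversion, $\mu$ vanishes on every open interval to which $f$ extends continuously with real values.
* **Albert's criterion** [2], needed only for Theorem 2. A Hermitian block matrix $\begin{pmatrix}H&L\\L^*&N\end{pmatrix}$ is nonnegative if and only if $H\ge0$, $\operatorname{ran}L\subseteq\operatorname{ran}H$ and $N\ge L^*H^\dagger L$.

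No result of [5]–[11] is assumed, not even the solvability criterion.

## 2. The theorems

The objects in this section are those of [11], in lighter notation. Put
$$\Omega=\mathbb C\setminus[\alpha,\beta],\qquad x=z-\alpha,\qquad y=\beta-z,\qquad \delta=x+y=\beta-\alpha .$$
Write $N^\dagger$ for the Moore–Penrose inverse. For $N\ge0$, let $\Pi_N=NN^\dagger=N^\dagger N$ and $\Pi_N^\perp=I-\Pi_N$. A subset of $\Omega$ is *discrete* if it has no accumulation point in $\Omega$.

**Data.** For $s=(s_j)_{j=0}^m$ put
$$a_j=s_{j+1}-\alpha s_j,\qquad b_j=\beta s_j-s_{j+1},\qquad c_j=\beta a_j-a_{j+1}.$$
For any sequence $e$, let $H_n(e)=(e_{i+j})_{i,j=0}^n$. Call $s$ *admissible* if

* $m=2n$, $H_n(s)\ge0$ and $H_{n-1}(c)\ge0$ (the last condition is void for $n=0$); or
* $m=2n+1$, $H_n(a)\ge0$ and $H_n(b)\ge0$.

**Solutions.** Let $\mathcal R$ be the set of Stieltjes transforms
$$F(z)=\int_{[\alpha,\beta]}\frac{d\sigma(t)}{t-z},\qquad z\in\Omega,$$
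of nonnegative $q\times q$ measures. Near infinity, $F=-\sum_{j\ge0}s_j(F)z^{-j-1}$, where the $s_j(F)$ are the moments of $\sigma$. In particular, $F$ determines $\sigma$. The *mass* of $F$ is $s_0(F)=\lim_{z\to\infty}yF$. The set to be described is
$$\mathcal R(s)=\{F\in\mathcal R:\ s_j(F)=s_j\text{ for }0\le j\le m\}.$$
Thus $\mathcal R(M)$ consists of the functions of mass $M$. For $F\in\mathcal R(M)$, the functions
$$F_a=xF+M,\qquad F_b=yF-M$$
are the transforms of $(t-\alpha)\,d\sigma$ and $(\beta-t)\,d\sigma$. They satisfy
$$F_a+F_b=\delta F,\qquad yF_a-xF_b=\delta M. \tag{1}$$

**Parameters.** Let $P,Q$ be meromorphic $q\times q$ functions on $\Omega$. A point is *regular* if both are holomorphic there and $\binom PQ$ has rank $q$ there. The pair $(P,Q)$ belongs to $\mathcal P_q$ if, outside a discrete set, all points are regular and all nonreal points satisfy
$$\frac{\operatorname{Im}(xQ^*P)}{\operatorname{Im}z}\ge0,\qquad \frac{\operatorname{Im}(yQ^*P)}{\operatorname{Im}z}\ge0. \tag{2}$$
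Adjoints are taken pointwise. The pair belongs to $\mathcal P(M)$ if, in addition, $\operatorname{ran}P(z_0)\subseteq\operatorname{ran}M$ at some regular point $z_0$. The pairs $(P,Q)$ and $(PR,QR)$ are *equivalent* when $R$ is meromorphic and $\det R\not\equiv0$.

For a $2q\times2q$ matrix polynomial $V=(V_{ij})_{i,j=1}^2$, put
$$V[P,Q]=(V_{11}P+V_{12}Q)(V_{21}P+V_{22}Q)^{-1}.$$
We say this is *defined* if $\det(V_{21}P+V_{22}Q)\not\equiv0$. It depends only on the equivalence class of the pair. Whenever the right side below is defined, so is the left, and
$$(VV')[P,Q]=V\big[V'[P,Q],I\big]. \tag{3}$$

**The algorithm.** For $m\ge1$ put $M=s_0$, $A=a_0$ and $B=b_0=\delta M-A$. Define $s'=(s'_j)_{j=0}^{m-1}$ by
$$Z_0=A^\dagger,\qquad Z_j=A^\dagger\sum_{l=0}^{j-1}c_{j-1-l}Z_l\ \ (j\ge1),\qquad s'_j=AM^\dagger\sum_{l=0}^{j}b_lZ_{j-l}A. \tag{4}$$
This is the sequence transform of [11, §3]. In the terminology used there, $(-Z_j)$ is the reciprocal sequence of $(-a_0,c_0,c_1,\dots)$. The transforms of functions are
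$$T_{A,M}F=AM^\dagger F_b\,(yF_a)^\dagger A,\qquad \Lambda_MF=\big(F_b,\ yM^\dagger F_a+\delta\Pi_M^\perp\big),$$
and the elementary matrix polynomials are
$$V_M=\begin{pmatrix}y\Pi_M&M\\-xyM^\dagger&yI\end{pmatrix},\qquad
V_{A,M}=\begin{pmatrix}yMA^\dagger&A+M\Pi_A^\perp M^\dagger B\\-xyA^\dagger&y(\delta\Pi_M^\perp+M^\dagger A)-x\Pi_A^\perp M^\dagger B\end{pmatrix}.$$
For any $m\ge0$, let $s^{(0)}=s$ and $s^{(k+1)}=(s^{(k)})'$. Put $M_k=s^{(k)}_0$ for $k\le m$, and $A_k=s^{(k)}_1-\alpha s^{(k)}_0$ for $k<m$. For admissible $s$ the proof will show that these matrices are nonnegative. Set
$$T_k=T_{A_k,M_k},\qquad \mathcal V=V_{A_0,M_0}\cdots V_{A_{m-1},M_{m-1}}V_{M_m}.$$

**Theorem 1** (Fritzsche–Kirstein–Mädler). *Let $m\ge0$ and let $s=(s_j)_{j=0}^m$ be admissible.*

*(a) For every $(P,Q)\in\mathcal P(M_m)$, the function $\mathcal V[P,Q]$ is defined and belongs to $\mathcal R(s)$.*

*(b) Every $F\in\mathcal R(s)$ arises in this way from exactly one equivalence class, namely that of $\Lambda_{M_m}T_{m-1}\cdots T_0F$.*

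The companion results of [11] express the size of the parameters through the original data. Put $\Theta_0(e)=0$ and
$$\Theta_n(e)=(e_n,\dots,e_{2n-1})\,H_{n-1}(e)^\dagger\operatorname{col}(e_n,\dots,e_{2n-1}).$$
Let $d_m=s^+-s^-$, where
$$\begin{aligned}
s^-&=\alpha s_m+\Theta_n(a),& s^+&=\beta s_m-\Theta_n(b)&&(m=2n),\\
s^-&=\Theta_{n+1}(s),& s^+&=(\alpha+\beta)s_m-\alpha\beta s_{m-1}-\Theta_n(c)&&(m=2n+1).
\end{aligned}$$

**Theorem 2** ([10, 11]). *Let $s$ be admissible and let $r=\operatorname{rank}d_m$.*

*(a) $M_m=\delta^{m-1}d_m$.*

*(b) Suppose $r\ge1$, and let $W$ be a unitary matrix whose first $r$ columns span $\operatorname{ran}d_m$. Then*
$$(g_1,g_2)\longmapsto\mathcal V\big[W(g_1\oplus0_{q-r}),\,W(g_2\oplus I_{q-r})\big]$$
*is defined on $\mathcal P_r$ and induces a bijection from its equivalence classes onto $\mathcal R(s)$.*

*(c) The solution is unique if and only if $r=0$. It is then $\mathcal V_{12}\mathcal V_{22}^{-1}$.*

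## 3. A cone

For $z\in\Omega$, consider the closed convex cone
$$K_z=\{\lambda(t-\bar z):\lambda\ge0,\ t\in[\alpha,\beta]\}=\{-\xi\bar x+\eta\bar y:\ \xi,\eta\ge0\}.$$
It contains $-\bar x$, $\bar y$ and every $1/(t-z)$ with $t\in[\alpha,\beta]$, in particular $1/y$.

The principal root $\rho=\sqrt{-x/y}$ is holomorphic on $\Omega\cup\{\infty\}$ and has positive real part. Since $\rho y\cdot(-\bar x)=|x|^2/\rho$ and $\rho y\cdot\bar y=|y|^2\rho$, we have
$$\operatorname{Re}(\rho yw)>0\qquad\text{for all }w\in K_z\setminus\{0\}. \tag{5}$$
Hence a sum of elements of $K_z$ vanishes only if every term does.

Call a matrix $N$ *sectorial at $z$* if $v^*Nv\in K_z$ for all vectors $v$. A nonnegative matrix multiplied by an element of $K_z$ is sectorial. Sums and congruences $N\mapsto R^*NR$ preserve sectoriality. So does
$$N\longmapsto-(\bar x/y)N^*, \tag{6}$$
because $w\mapsto-(\bar x/y)\bar w$ sends the generators $-\bar x$ and $\bar y$ to $|x|^2/y$ and $-\bar x$. Sectoriality also passes to limits $(N_k,z_k)\to(N,z)$ with $z\in\Omega$: if $\lambda_k(t_k-\bar z_k)$ converges, then $\lambda_k$ is bounded, and we can pass to a convergent subsequence of $(\lambda_k,t_k)$.

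For nonreal $z$, every complex number has the form $w=-\xi\bar x+\eta\bar y$ with real $\xi,\eta$, and
$$\operatorname{Im}(xw)=\eta\,\delta\operatorname{Im}z,\qquad \operatorname{Im}(yw)=\xi\,\delta\operatorname{Im}z .$$
So (2) says exactly that $Q^*P$ is sectorial. If a pair has one regular point, then some $q\times q$ minor of $\binom PQ$ is not identically zero, and the nonregular points form a discrete set. Therefore:

> A pair belongs to $\mathcal P_q$ if and only if it has a regular point and $Q^*P$ is sectorial wherever $P$ and $Q$ are holomorphic.

Sector conditions of this kind are familiar for Stieltjes families [4]. The next lemma restates known facts about $\mathcal R$; compare [13, Appendix] and [5, 11].

**Lemma 3.** *(a) A meromorphic matrix function on $\Omega$ belongs to $\mathcal R$ if and only if it is sectorial outside a discrete set.*

*(b) If $F\in\mathcal R(M)$, then $\ker F(z)=\ker F(z)^*=\ker M$ for all $z\in\Omega$. Consequently $\operatorname{ran}F=\operatorname{ran}F^\dagger=\operatorname{ran}M$ and $FF^\dagger=F^\dagger F=\Pi_M$. Moreover, $(yF)^\dagger$ is holomorphic on $\Omega\cup\{\infty\}$, with value $M^\dagger$ at infinity.*

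*Proof.* (a) Functions in $\mathcal R$ are sectorial because $1/(t-z)\in K_z$.

Conversely, let $F$ be sectorial outside a discrete set, and put $f=v^*Fv$. By (5), $\rho yf$ has nonnegative real part, so its isolated singularities are removable. Thus $f$ has no poles in $\Omega$. The same argument at infinity then gives $f=O(1/z)$. Since $f(z)\in K_z$, we have $\operatorname{Im}f\ge0$ in the upper half-plane, and $f$ is real on $\mathbb R\setminus[\alpha,\beta]$. By Nevanlinna's representation, $f$ is the transform of a positive measure $\mu_v$ on $[\alpha,\beta]$.

By polarization, $F$ is the transform of a matrix $\sigma$ of complex measures on $[\alpha,\beta]$. The measures $v^*\sigma v$ and $\mu_v$ have the same moments, so they coincide. Hence $\sigma\ge0$.

(b) If $Mv=0$, then $\sigma(\cdot)v=0$ because $0\le\sigma(\cdot)\le M$. Hence $F(z)v=0$. If $F(z)v=0$, then
$$\int\operatorname{Re}\frac{\rho y}{t-z}\,d(v^*\sigma v)(t)=0 .$$
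The integrand is positive by (5), so $Mv=0$. The remaining claims follow from $F(z)^*=F(\bar z)$ and $(yF)^\dagger=(yF+\Pi_M^\perp)^{-1}-\Pi_M^\perp$. ∎

**Lemma 4.** *Let $(P,Q)\in\mathcal P_q$ and $M\ge0$.*

*(a) If $\Pi_MP=P$, then $Y=Q-xM^\dagger P$ is invertible at every regular point, and $PY^{-1}\in\mathcal R$.*

*(b) The pair belongs to $\mathcal P(M)$ if and only if $\Pi_MP=P$.*

*Proof.* (a) At a regular point, $Y^*P=Q^*P+(-\bar x)P^*M^\dagger P$ is a sum of two sectorial matrices. If $Yv=0$, both quadratic forms therefore vanish at $v$. Thus $M^\dagger Pv=0$, so $Pv=0$. Then $Qv=0$, and regularity gives $v=0$. Now $PY^{-1}=(Y^{-1})^*(Y^*P)Y^{-1}$ is sectorial, and Lemma 3(a) applies.

(b) Apply (a) with $I$ in place of $M$. By Lemma 3(b), the space $\operatorname{ran}P(z)=\operatorname{ran}(PY^{-1})(z)$ is the same at all regular points. ∎

## 4. The zeroth moment

**Proposition 5.** *Let $M\ge0$. The map $(P,Q)\mapsto V_M[P,Q]$ is defined on $\mathcal P(M)$ and induces a bijection from its equivalence classes onto $\mathcal R(M)$. The inverse sends $F$ to the class of $\Lambda_MF$.*

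*Proof.* Whenever $\Pi_MP=P$, we have
$$V_M\binom PQ=y\binom XY,\qquad X=P+y^{-1}MQ,\qquad Y=Q-xM^\dagger P .$$

*From pairs to functions.* Let $(P,Q)\in\mathcal P(M)$. By Lemma 4, $F=V_M[P,Q]=XY^{-1}$ is defined. Expanding gives
$$Y^*X=Q^*P+\frac1y\,Q^*MQ+(-\bar x)P^*M^\dagger P+\Big(-\frac{\bar x}{y}\Big)(Q^*P)^*. \tag{7}$$
All four terms are sectorial, the last by (6). Hence $F=(Y^{-1})^*(Y^*X)Y^{-1}$ belongs to $\mathcal R$.

Directly from the definitions, $yX-MY=\delta P$ and $y(xX+MY)=\delta MQ$. The first identity says $yF-M=\delta PY^{-1}$. This function belongs to $\mathcal R$ by Lemma 4, so it vanishes at infinity. Thus $F$ has mass $M$, and the two identities become
$$F_bY=\delta P,\qquad yF_aY=\delta MQ. \tag{8}$$
Together with $\Pi_M^\perp Y=\Pi_M^\perp Q$, they give $\Lambda_MF=(\delta PY^{-1},\delta QY^{-1})$. This pair is equivalent to $(P,Q)$.

*From functions to pairs.* Let $F\in\mathcal R(M)$ have measure $\sigma$, and put $(P,Q)=\Lambda_MF$. By Lemma 3(b), $\Pi_MF=F$, so $\Pi_MP=P$. By (1), $X=\delta F$ and $Y=\delta I$. Hence every point is regular and $V_M[P,Q]=F$.

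It remains to show that $Q^*P=\bar yF_a^*M^\dagger F_b$ is sectorial. Fix $z\in\Omega$ and put
$$C=\int\frac{d\sigma(t)}{|t-z|^2}-F^*M^\dagger F,\qquad E=\int\frac{(t-\alpha)(\beta-t)}{|t-z|^2}\,d\sigma(t).$$
Clearly $E\ge0$. Also $C=\int\Phi^*\,d\sigma\,\Phi\ge0$, where $\Phi(t)=(t-z)^{-1}I-M^\dagger F$. (These two standard inequalities also appear in [3, 11].) Compare the expansions
$$F_a^*M^\dagger F_b=\bar xy\,F^*M^\dagger F-\bar xF^*+yF-M,$$
$$\frac{(t-\alpha)(\beta-t)}{|t-z|^2}=\frac{\bar xy}{|t-z|^2}-\frac{\bar x}{t-\bar z}+\frac y{t-z}-1 .$$
Integrating the second shows that $F_a^*M^\dagger F_b=E-\bar xyC$. Therefore
$$Q^*P=\bar y\,E+(-\bar x)\,|y|^2C, \tag{9}$$
which is sectorial. ∎

## 5. One step of the algorithm

**Proposition 6.** *Let $m\ge1$ and suppose $\mathcal R(s)\neq\emptyset$. Put $M=s_0$, $A=a_0$, $B=b_0$, $D=AM^\dagger B$ and $T=T_{A,M}$.*

*(a) $T$ is a bijection from $\mathcal R(s_0,s_1)$ onto $\mathcal R(D)$, with inverse $G\mapsto V_{A,M}[G,I]$.*

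*(b) Let $F,\tilde F\in\mathcal R(s_0,s_1)$ and $n\ge1$. Their moments agree through order $n$ if and only if those of $TF$ and $T\tilde F$ agree through order $n-1$. In that case*
$$s_n(TF)-s_n(T\tilde F)=-\delta\big(s_{n+1}(F)-s_{n+1}(\tilde F)\big).$$

*(c) $T$ maps $\mathcal R(s)$ onto $\mathcal R(s')$.*

*Proof.* For $F\in\mathcal R(s_0,s_1)$, the functions $F_a$ and $F_b$ have masses $A$ and $B$. So $A,B\ge0$, and $A+B=\delta M$ shows that both ranges lie in $\operatorname{ran}M$. In particular,
$$AM^\dagger M=A,\qquad \Pi_M\Pi_A=\Pi_A\Pi_M=\Pi_A,\qquad D=\delta A-AM^\dagger A .$$
Put $Z=(yF_a)^\dagger$. By Lemma 3(b), $Z$ is holomorphic on $\Omega\cup\{\infty\}$, with
$$Z(\infty)=A^\dagger,\qquad yF_aZ=ZyF_a=\Pi_A,\qquad \Pi_AZ=Z\Pi_A=Z .$$
Substituting $xF_b=yF_a-\delta M$ into $TF=AM^\dagger F_bZA$ gives
$$x\,TF=AM^\dagger A-\delta AZA. \tag{10}$$

*Step 1: $T$ maps into $\mathcal R(D)$.* Let $(P,Q)=\Lambda_MF$. Then $QZA=M^\dagger A$, so
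$$TF=(ZA)^*(Q^*P)(ZA).$$
This is sectorial by Proposition 5. Since $TF=AM^\dagger F_bZA$ is holomorphic, it belongs to $\mathcal R$. Its mass is $\lim yTF=AM^\dagger B\,\Pi_A=D$.

*Step 2: injectivity and (b).* Let $\tilde Z=(y\tilde F_a)^\dagger$. Then $\tilde Z-Z=Z(yF_a-y\tilde F_a)\tilde Z=xy\,Z(F-\tilde F)\tilde Z$. By (10),
$$TF-T\tilde F=\delta y\;AZ\,(F-\tilde F)\,\tilde ZA. \tag{11}$$
Both $AZ$ and $\tilde ZA$ tend to $\Pi_A$ at infinity. Multiplication by $\Pi_A$ on either side leaves $F-\tilde F=(F_a-\tilde F_a)/x$ unchanged. So if $F-\tilde F$ has leading term $Lz^{-k-1}$ with $L\ne0$, then $TF-T\tilde F$ has leading term $-\delta Lz^{-k}$. This proves injectivity and (b).

*Step 3: surjectivity.* Given $G\in\mathcal R(D)$, put
$$P=MA^\dagger G+y^{-1}M\Pi_A^\perp M^\dagger B,\qquad Q=M^\dagger A+\delta\Pi_M^\perp. \tag{12}$$
Then $\Pi_MP=P$, $MQ=A$ and $M^\dagger P=A^\dagger G+y^{-1}\Pi_A^\perp M^\dagger B$. Multiplying out gives
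$$V_M\binom PQ=V_{A,M}\binom GI .$$
Since $\operatorname{ran}G=\operatorname{ran}D\subseteq\operatorname{ran}A$, we also have
$$Q^*P=AM^\dagger P=\Pi_AG=G,$$
which is sectorial. As $z\to\infty$,
$$yP\to M(\Pi_A+\Pi_A^\perp)M^\dagger B=B,\qquad Y=Q-xM^\dagger P\to Q+M^\dagger B=\delta I .$$
So all large $z$ are regular, and $(P,Q)\in\mathcal P(M)$. By Proposition 5, the function $F=V_M[P,Q]=V_{A,M}[G,I]$ is defined and belongs to $\mathcal R(M)$.

By (8), $yF_aY=\delta A$. Letting $z\to\infty$ shows that $F_a$ has mass $A$, that is, $F\in\mathcal R(s_0,s_1)$. Multiplying the same identity on the left by $AZ$ gives $AY=\delta AZA$. Hence (10) yields
$$x\,TF=AM^\dagger A-AY=xAM^\dagger P=xG .$$
This proves (a).

*Step 4: proof of (c).* Fix $F\in\mathcal R(s)$, and extend $s,b,c$ using the higher moments of $F$. Near infinity,
$$yF_a=A-\sum_{j\ge0}c_jz^{-j-1},\qquad F_b=-\sum_{j\ge0}b_jz^{-j-1}.$$
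Compare coefficients in $yF_aZ=\Pi_A$ and use $\Pi_AZ=Z$. This shows that $Z=\sum_{j\ge0}Z_jz^{-j}$, with $Z_j$ as in (4). Expanding $TF=AM^\dagger F_bZA$ then gives $TF\in\mathcal R(s')$. By (b) with $n=m$, a function $\tilde F\in\mathcal R(s_0,s_1)$ belongs to $\mathcal R(s)$ if and only if $T\tilde F\in\mathcal R(s')$. Together with (a), this proves (c). ∎

For nonsingular $A$, formula (10) shows that the core of the step is the inversion $F_a\mapsto-(xyF_a)^{-1}$, studied on $[-1,1]$ by Arlinskiĭ [3]. A factorization related to Step 3, of the form $V_{A,M}V_D=V_MU$, occurs in [11, §10]. There it is used after the main theorem, to refactor $\mathcal V$.

## 6. Existence of one solution

The following criterion is due to [5, 6]. For completeness we include the standard operator proof, which uses Krein's extension of a symmetric contraction [12]; compare [14].

**Proposition 7.** *A sequence $s$ is admissible if and only if $\mathcal R(s)\ne\emptyset$.*

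*Proof.* For $\mathbb C^q$-valued polynomials $p=\sum p_jt^j$ and $u=\sum u_it^i$ with $\deg p+\deg u\le m$, put $\langle p,u\rangle=\sum u_i^*s_{i+j}p_j$. Let $\tau=(2t-\alpha-\beta)/\delta$. Admissibility means the following.

* For $m=2n+1$: $\langle(1\pm\tau)p,p\rangle\ge0$ when $\deg p\le n$.
* For $m=2n$: $\langle p,p\rangle\ge0$ when $\deg p\le n$, and $\langle(1-\tau^2)p,p\rangle\ge0$ when $\deg p<n$.

These conditions hold if a solution $\sigma$ exists, because then $\langle p,u\rangle=\int u^*\,d\sigma\,p$.

Conversely, suppose they hold. In both cases the form is nonnegative on polynomials of degree at most $n$. Factoring out null vectors gives a finite-dimensional Hilbert space $\mathcal H$. We construct a self-adjoint contraction $S$ on $\mathcal H$ such that
$$\langle Sp,u\rangle=\langle\tau p,u\rangle\qquad(\deg p\le m-n-1,\ \deg u\le n). \tag{13}$$

For odd $m$, the Hermitian form $\langle\tau p,u\rangle$ satisfies $|\langle\tau p,p\rangle|\le\langle p,p\rangle$. It therefore descends to $\mathcal H$ and defines $S$.

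For even $m$, we have $\|\tau p\|\le\|p\|$ when $\deg p<n$. So multiplication by $\tau$ is a well-defined symmetric contraction from the corresponding subspace $\mathcal H_0$ into $\mathcal H=\mathcal H_0\oplus\mathcal H_0^\perp$. Write it as $\binom{S_0}{S_1}$, and put $\Delta=(I-S_0^2)^{1/2}$. Since $S_1^*S_1\le\Delta^2$, we have $S_1=\Gamma\Delta$ for the contraction $\Gamma=S_1\Delta^\dagger$. Take
$$S=\begin{pmatrix}I&0\\0&\Gamma\end{pmatrix}\begin{pmatrix}S_0&\Delta\\\Delta&-S_0\end{pmatrix}\begin{pmatrix}I&0\\0&\Gamma^*\end{pmatrix}.$$
The middle factor is self-adjoint and unitary, so $S$ is a self-adjoint contraction. Its first column is $\binom{S_0}{S_1}$, which gives (13).

Let $v,w$ be constant vectors. By (13), $S^jv=\tau^jv$ in $\mathcal H$ for $j\le n$, and hence $\langle S^jv,w\rangle=\langle\tau^jv,w\rangle$ for $j\le m$. Thus $J=\tfrac12(\delta S+(\alpha+\beta)I)$ has spectrum in $[\alpha,\beta]$ and satisfies $\langle J^jv,w\rangle=w^*s_jv$ for $j\le m$. If $\mathcal E$ is the spectral measure of $J$, then $w^*\sigma(\cdot)v=\langle\mathcal E(\cdot)v,w\rangle$ defines a solution. ∎

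## 7. Proofs of the theorems

**Proof of Theorem 1.** By Proposition 7, $\mathcal R(s)$ is nonempty. Applying Proposition 6 repeatedly gives bijections between nonempty sets
$$\mathcal R(s)\xrightarrow{\,T_0\,}\mathcal R(s^{(1)})\xrightarrow{\,T_1\,}\cdots\xrightarrow{\,T_{m-1}\,}\mathcal R(s^{(m)})=\mathcal R(M_m), \tag{14}$$
with $T_k^{-1}G=V_{A_k,M_k}[G,I]$. In particular, all $M_k$ and $A_k$ are nonnegative. By Proposition 5, $\Lambda_{M_m}$ identifies the last set with the equivalence classes in $\mathcal P(M_m)$, and its inverse is given by $V_{M_m}$. By (3), the composite of all these inverses is $(P,Q)\mapsto\mathcal V[P,Q]$, which is therefore defined on all of $\mathcal P(M_m)$. ∎

**Proof of Theorem 2.** (a) We compute the nonempty set $\mathcal I=\{s_{m+1}(F):F\in\mathcal R(s)\}$ in two ways.

By Proposition 7, $\mathcal I$ consists of the matrices $s_{m+1}$ for which $(s_j)_{j=0}^{m+1}$ is admissible. In each of the two relevant Hankel matrices, $s_{m+1}$ occurs only in the last diagonal block. The first two conditions of Albert's criterion do not involve that block, and they hold because $\mathcal I\neq\emptyset$. The third condition, applied to both matrices, reads $s^-\le s_{m+1}\le s^+$. So $\mathcal I$ is the matrix interval $[s^-,s^+]$.

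On the other hand, let $G=T_{m-1}\cdots T_0F$. Applying Proposition 6(b) $m$ times shows that $s_1(G)-(-\delta)^ms_{m+1}(F)$ is a Hermitian matrix independent of $F\in\mathcal R(s)$. By (14), $G$ runs through $\mathcal R(M_m)$. So $s_1(G)$ runs through $[\alpha M_m,\beta M_m]$, by Proposition 7 for two moments. The greatest and least elements of $\mathcal I$ therefore differ by $\delta^{1-m}M_m$, which proves (a).

(b) By (a), $M_m=W(N\oplus0)W^*$ with $N$ positive definite of size $r$. For $(g_1,g_2)\in\mathcal P_r$, the formulas for $X$ and $Y$ in Section 4 give
$$V_{M_m}\big[W(g_1\oplus0),\,W(g_2\oplus I)\big]=W\big(V_N[g_1,g_2]\oplus0\big)W^*.$$
By Proposition 5 in size $r$, both sides are defined, and $V_N$ maps the equivalence classes of $\mathcal P_r=\mathcal P(N)$ bijectively onto $\mathcal R(N)$. By Lemma 3(b), $f\mapsto W(f\oplus0)W^*$ is a bijection from $\mathcal R(N)$ onto $\mathcal R(M_m)$. Compose with the inverse of (14) and use (3).

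(c) If $M_m\ne0$, then $M_m/(\alpha-z)$ and $M_m/(\beta-z)$ are distinct elements of $\mathcal R(M_m)$. If $M_m=0$, then $\mathcal R(M_m)=\{0\}$. By (14) and (a), the solution is unique exactly when $r=0$. Since $(0,I)\in\mathcal P(0)$, it then equals $\mathcal V[0,I]=\mathcal V_{12}\mathcal V_{22}^{-1}$. ∎
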